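# The pure Neumann Lane–Emden problem at and beyond the critical exponent in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u=u^5$, $\partial_\nu u=0$ has a nontrivial solution, and one of least energy, in every smooth bounded domain of $\mathbb R^3$. More generally, we solve the critical Neumann Lane–Emden system in every smooth bounded domain of $\mathbb R^N$, $N\ge3$, when both exponents are at least $3/(N-2)$. Except possibly when the larger exponent equals $N$, solutions persist for slightly supercritical exponents, with no symmetry assumption. We also show that the usual minimization can fail: in the three-dimensional ball it has no optimizer, and subcritical least energy solutions blow up.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. Powers with exponents $p,q,1/p,p_n,q_n$ are signed, so that $t^p=|t|^{p-1}t$. We study

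$$-\Delta u=v^q,\quad -\Delta v=u^p\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1.1}$$

The pair $(p,q)$ is *critical* if

$$\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}.$$

All nontrivial solutions change sign. If $p=q$, testing with $u-v$ gives $u=v$, so (1.1) is the scalar Lane–Emden equation.

The *mass* of a solution is
$$M(u)=\int_\Omega|u|^{p+1}=\int_\Omega|v|^{q+1}=\int_\Omega\nabla u\cdot\nabla v .$$
Its energy is $\frac{pq-1}{(p+1)(q+1)}M(u)$. For $pq>1$, a *least energy solution* is therefore a nontrivial solution of least mass.

Let $K$ be the inverse Neumann Laplacian on functions of mean zero. The standard approach maximizes the dual quotient

$$D(f)=\frac{\min_{c\in\mathbb R}\|Kf+c\|_{q+1}}{\|f\|_{(p+1)/p}},\qquad D_{p,q}=\sup\Big\{D(f): f\neq0,\ \int_\Omega f=0\Big\}.$$

For critical $(p,q)$, let $2M_*$ be the mass of the positive bubble in $\mathbb R^N$, and put $D_*=M_*^{-2/N}$. It is known that $D_{p,q}$ is attained if $D_{p,q}>D_*$ [PScT].

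### Previous results

* Subcritical least energy solutions were found by Saldaña and Tavares [ST1].
* Comte and Knaap solved the critical scalar equation in general domains for $N\ge4$ [CK2], and in domains with a symmetry for $N=3$ [CK1].
* Pistoia, Schiera and Tavares [PScT] solved the critical system for $N\ge6$ and $p,q>\frac{N+2}{2(N-2)}$, and for $N=4,5$ and $p,q<N$. They also treated pairs near the biharmonic ones for $N=5,6$. They ask whether these conditions can be removed, and note that their method cannot treat $N=3$.
* Under the first two sets of conditions, Saldaña, Schiera and Tavares [SST] proved that the least energy level is continuous up to the hyperbola and that subcritical least energy solutions converge. The scalar case $N\geq4$ is in [ST2].
* Slightly supercritical solutions were constructed in symmetric domains in [PSaT, GP].

To my knowledge, existence in a general domain was open for every critical pair when $N=3$, and for every supercritical pair in every dimension.

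### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^N$, $N\ge3$, be any smooth bounded domain, and let $(p,q)$ be critical with $\min\{p,q\}\ge\frac3{N-2}$.*

*(a) Problem (1.1) has a nontrivial classical solution, with mass less than $2M_*$.*

*If moreover $\max\{p,q\}\ne N$, then:*

*(b) Problem (1.1) has a least energy solution.*

*(c) There is a nontrivial classical solution for every pair of exponents in a neighborhood of $(p,q)$ in $\mathbb R^2$, including the supercritical pairs.*

The condition $\max\{p,q\}\neq N$ is automatic if $N=3$ or $p=q$. The ranges of existence on the hyperbola compare as follows.

| $N$ | previously | Theorem A |
|---|---|---|
| 3 | none | $3\le p\le11$ |
| 4 | $7/3<p<4$ | $3/2\le p\le9$ |
| 5 | $17/13<p<5$, and $p$ near $1$ or $9$ | $1\le p\le 9$ |
| $\ge6$ | $p,q>\frac{N+2}{2(N-2)}$, and $p$ near $1$ or $5$ if $N=6$ | $p,q\ge\frac3{N-2}$ |

Together with the subcritical theory, this gives the following.

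**Corollary B.** *For every smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge3$, there is $\varepsilon>0$ such that $-\Delta u=|u|^{p-1}u$, $\partial_\nu u=0$ has a nontrivial classical solution for all $1<p<\frac{N+2}{N-2}+\varepsilon$. At the critical exponent it has a least energy solution.*

Theorem A cannot be proved by maximizing $D$, and the convergence theorem of [SST] does not extend to the whole hyperbola.

**Theorem C.** *Let $(p,q)$ be critical.*

*(a) If $\max\{p,q\}<N$, then $D_{p,q}>D_*$ in every domain, so $D_{p,q}$ is attained.*

*(b) Suppose that either (i) $\Omega$ is a ball in $\mathbb R^3$ and $p=q=5$, or (ii) $\Omega$ is arbitrary and $\max\{p,q\}$ exceeds a constant $p_0(\Omega)$. Then $D_{p,q}=D_*$ and the supremum is not attained. Moreover, least energy solutions $(u_n,v_n)$ for any subcritical sequence $(p_n,q_n)\to(p,q)$ satisfy $\|u_n\|_\infty,\|v_n\|_\infty\to\infty$.*

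*In case (i), the least energy level is discontinuous at $p=5$, and every nonconstant $u\in H^1(\Omega)$ satisfies the sharp inequality*
$$\int_\Omega|\nabla u|^2>\tfrac34\pi^{4/3}\min_{c\in\mathbb R}\|u-c\|_6^2. \tag{1.2}$$

Existence in every domain remains open on the outer arcs $\frac2{N-2}<\min\{p,q\}<\frac3{N-2}$. Remark 8.1 shows that our method cannot reach the ends of the hyperbola.

### The idea

Let $q\le p$. A boundary bubble of scale $\varepsilon$ gains about $\varepsilon$ from the curvature, as in [AM, CK2]. Enforcing $\int u^p=0$ costs about $\varepsilon^{N/p}$. For $p>N$, which includes all of dimension three, the cost is larger.

Two bubbles of opposite sign, with suitably matched scales, avoid this cost. We use them to join a positive bubble to a negative one below the two-bubble level. If $D$ has no maximizer, the two single bubbles act as two separated maxima at infinity, with a mountain pass between them. Its level lies strictly between one and two bubbles, where compactness holds. This window of compactness goes back to Coron [Co] and Struwe [St].

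## 2. Preliminaries

From now on $(p,q)$ is critical and $q\le p$. Thus $\frac2{N-2}<q\le\frac{N+2}{N-2}$ and $pq>1$. Put
$$a=\frac{p+1}p,\quad b=\frac{q+1}q,\quad s=q+1,\quad \alpha=\frac N{p+1}\le\beta=\frac N{q+1},\quad k=1+\frac2N .$$
Then
$$\alpha+\beta=N-2,\qquad \frac1a+\frac1b=k,\qquad \frac sa=1+\frac{2s}N,\qquad \frac{p+1}b=1+\frac{2(p+1)}N .$$
A bar denotes the mean over $\Omega$. We write $\mathbb B_r$ for balls, and $I_2=(-\Delta)^{-1}$, $I_1=(-\Delta)^{-1/2}$ on $\mathbb R^N$. Functions on $\Omega$ are extended by zero.

**The Green function.** The symmetric Neumann Green function with mean zero satisfies
$$-C\le G(x,y)\le C|x-y|^{2-N},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-N}. \tag{2.1}$$
See [DRW]; the lower bound also follows from positivity of the Neumann heat kernel. For smooth $w$,
$$w-\bar w=\int_\Omega G(\cdot,y)(-\Delta w)\,dy+\int_{\partial\Omega}G(\cdot,y)\,\partial_\nu w\,dS. \tag{2.2}$$
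We set $Kf=\int_\Omega G(\cdot,y)f(y)\,dy$ for all $f$, so that $K1=0$.

**Bubbles.** Up to translation and scaling, the system $U=I_2V^q$, $V=I_2U^p$ has exactly one nonzero nonnegative solution with $U\in L^{p+1}(\mathbb R^N)$. It is smooth, radial and decreasing [Ha, HV]. The scaling is
$$U_\varepsilon=\varepsilon^{-\alpha}U(\cdot/\varepsilon),\qquad V_\varepsilon=\varepsilon^{-\beta}V(\cdot/\varepsilon),$$
and $\int U^{p+1}=\int V^{q+1}=2M_*$. By [HV], for $r\ge1$,
$$V\asymp -rV'\asymp r^{2-N},\qquad U\asymp -rU'\asymp\kappa(r):=\begin{cases}r^{2-N},&q>\frac N{N-2},\\ r^{2-N}\log(1+r),&q=\frac N{N-2},\\ r^{2-q(N-2)},&q<\frac N{N-2}.\end{cases} \tag{2.3}$$
The Hardy–Littlewood–Sobolev inequality has extremals [Li], so its sharp form is
$$\|I_2f\|_s\le(2M_*)^{-2/N}\|f\|_a,\qquad\|I_2g\|_{p+1}\le(2M_*)^{-2/N}\|g\|_b. \tag{2.4}$$

**Brezis–Lieb lemma** [BL]. If $w_n\to w$ a.e. and $w_n$ is bounded in $L^{p+1}$, then
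$$\int|w_n|^{p+1}-\int|w_n-w|^{p+1}\to\int|w|^{p+1},\qquad w_n^p-(w_n-w)^p\to w^p\ \text{ in }L^a .$$
The same holds for any positive exponent in place of $p$.

**The quotient.** Let $X=\{f\in L^a(\Omega):\bar f=0\}$, with unit sphere $\Sigma$. For $f\in X$, the minimizing $v=Kf+c$ is characterized by $\int v^q=0$. The functional $D$ is $C^1$ and homogeneous of degree zero on $X\setminus\{0\}$, with
$$(D^s)'(f)\varphi=\frac{s}{\|f\|_a^{s}}\int_\Omega\Big(Kv^q-\frac{\|v\|_s^s}{\|f\|_a^a}f^{1/p}\Big)\varphi,\qquad\varphi\in X. \tag{2.5}$$

Call a bounded sequence $(u_n,v_n)$ in $L^{p+1}\times L^{s}$ an *almost solution* if $\int u_n^p\to0$, $\int v_n^q\to0$, and
$$u_n-\bar u_n-Kv_n^q\to0\ \text{ in }L^{p+1},\qquad v_n-\bar v_n-Ku_n^p\to0\ \text{ in }L^s .$$
By symmetry of $K$, the integrals $\int|u_n|^{p+1}$ and $\int|v_n|^s$ have a common limit along a subsequence. We call this limit the mass of the sequence.

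Let $f_n\in\Sigma$ be a Palais–Smale (PS) sequence for $D$ at level $M^{-2/N}$. By (2.5), $u_n=(M^{1/a}f_n)^{1/p}$ and the corresponding $v_n$ form an almost solution of mass $M$. In particular, critical points give solutions. Conversely, every nontrivial solution satisfies
$$D(u^p)=M(u)^{-2/N}. \tag{2.6}$$

To produce PS sequences we use Ekeland's principle and the mountain pass theorem on the $C^1$ manifold $\Sigma$ [Gh]. Finally, put
$$\omega(f)=\|f_+\|_a^a/\|f\|_a^a .$$

## 3. Two tools

### 3.1. Rearrangement

Let $\mathcal I(t)$ be the least relative perimeter of a subset of $\Omega$ of volume $t$. For the half-space this quantity is $c_Nt^{1-1/N}$, where $c_N=N(|\mathbb B_1|/2)^{1/N}$.

Use a partition of unity at a small scale $\rho$, flatten the boundary, and apply the half-space inequality to each piece. This gives
$$c_N\|w\|_{N/(N-1)}\le(1+C\rho)|Dw|(\Omega)+C\rho^{-1}\|w\|_1 .$$
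For small $|E|$, take $w=1_E$ and $\rho=|E|^{1/(2N)}$. For the remaining volumes use the ordinary relative isoperimetric inequality. We obtain
$$\mathcal I(t)^{-2}\le c_N^{-2}t^{2/N-2}\big(1+Ct^{1/(2N)}\big),\qquad0<t\le|\Omega|/2. \tag{3.1}$$

The next lemma follows Talenti's method [Ta]. A star denotes the decreasing rearrangement on $(0,\infty)$.

**Lemma 3.1.** *Let $f\in X$, and let $w$ be $Kf$ minus its median. With $C=C(\Omega)$,*
$$w_\pm^*(t)\le c_N^{-2}\int_t^{|\Omega|}\big(1+C\tau^{1/(2N)}\big)\tau^{2/N-2}\Big(\int_0^\tau f_\pm^*\Big)d\tau\qquad(0<t<|\Omega|). \tag{3.2}$$
*Moreover, the functions*
$$P_\pm(t)=c_N^{-2}\int_t^\infty\tau^{2/N-2}\Big(\int_0^\tau f_\pm^*\Big)d\tau$$
*satisfy $\|P_\pm\|_{L^s(0,\infty)}\le D_*\|f_\pm\|_a$.*

*Proof.* By density, assume that $f$ is smooth. For $\theta>0$ let $\mu(\theta)=|\{w>\theta\}|\le|\Omega|/2$. For a.e. $\theta$, the Neumann condition gives
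$$\int_{\{w=\theta\}}|\nabla w|=\int_{\{w>\theta\}}f\le\int_0^{\mu(\theta)}f_+^* .$$
By the coarea formula and Cauchy–Schwarz, $\mathcal I(\mu)^2\le-\mu'\int_0^\mu f_+^*$. Integrating and using (3.1) gives (3.2) for $w_+$. The proof for $w_-$ is the same.

The function $P_\pm(|\mathbb B_1||x|^N/2)$ is the Newtonian potential of $f_\pm^*(|\mathbb B_1||x|^N/2)$. Hence (2.4) gives the last claim, with constant $2^{1/a-1/s}(2M_*)^{-2/N}=D_*$. ∎

**Lemma 3.2.** *If $f_n$ is bounded in $L^a(\Omega)$ and $\|f_n\|_1\to0$, then $\|Kf_n\|_s\le D_*\|f_n\|_a+o(1)$.*

*Proof.* The mean of $f_n$ and the median of $Kf_n$ tend to zero, so we may subtract them. Splitting the integral in (3.2) at $\tau_0$ gives
$$w_\pm^*\le\big(1+C\tau_0^{1/(2N)}\big)P_\pm+C(\tau_0)\|f_n\|_1 .$$
Take $L^s$ norms and use $s>a$. Then let $n\to\infty$, and finally $\tau_0\to0$. ∎

### 3.2. Dyadic estimates and regularity

We use two decompositions of $\Omega$ around a point $x_0$, both indexed by $j\ge0$.

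* *Inward:* $\rho_j=2^{-j}\operatorname{diam}\Omega$ and $\mathcal O_j=\Omega\cap\{\rho_j/2<|x-x_0|\le\rho_j\}$.
* *Outward from scale $\lambda$:* $\rho_j=2^j\lambda$, with the same $\mathcal O_j$ for $j\ge1$, and $\mathcal O_0=\Omega\cap\{|x-x_0|\le\lambda\}$.

Define conjugate exponents by $\frac1{p_1}=\frac1{p+1}+\frac1N$ and $\frac1{q_1}=\frac1{q+1}+\frac1N$. In both decompositions,
$$\|I_2(g1_{\mathcal O_i})\|_{L^{p+1}(\mathcal O_j)}+\|I_1(g1_{\mathcal O_i})\|_{L^{p_1}(\mathcal O_j)}\le C\min\Big\{\Big(\frac{\rho_j}{\rho_i}\Big)^\alpha,\Big(\frac{\rho_i}{\rho_j}\Big)^\beta\Big\}\|g\|_{L^b(\mathcal O_i)}. \tag{3.3}$$
For $|i-j|\le1$ this is the Hardy–Littlewood–Sobolev inequality. Otherwise it follows from Hölder's inequality, since $|x-y|\ge c\max\{\rho_i,\rho_j\}$ on $\mathcal O_i\times\mathcal O_j$. The same estimate holds with the roles of $p$ and $q$ exchanged.

Given $(u,v)$, set
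$$e_j=\int_{\mathcal O_j}\big(|u|^{p+1}+|v|^s\big),\qquad\mathsf X_j=\sum_i2^{-|i-j|\alpha}e_i^{1/b},\qquad\mathsf Y_j=\sum_i2^{-|i-j|\alpha}e_i^{1/a}.$$
Since $\alpha\le\beta$, (3.3) gives
$$\begin{aligned}\|I_2|v|^q\|_{L^{p+1}(\mathcal O_j)}+\|I_1|v|^q\|_{L^{p_1}(\mathcal O_j)}&\le C\mathsf X_j,\\ \|I_2|u|^p\|_{L^{s}(\mathcal O_j)}+\|I_1|u|^p\|_{L^{q_1}(\mathcal O_j)}&\le C\mathsf Y_j.\end{aligned} \tag{3.4}$$

**Lemma 3.3.** *Let $0<\sigma<\alpha$ and $L>0$. There is $\eta>0$ with the following property. Suppose that $z\ge0$, that $e_j\le\eta$ for $j\ge j_0$, and that for all $j$*
$$e_j\le L,\qquad e_j\le L\big(z+2^{-j\sigma s}+\mathsf X_j^{p+1}+\mathsf Y_j^s\big).$$
*Then $e_j\le C(z+2^{-j\sigma s})$, where $C=C(L,\sigma,j_0)$.*

*Proof.* We may assume $z>0$. The weights $w_j=z+2^{-j\sigma s}$ satisfy $w_i\le2^{|i-j|\sigma s}w_j$. Since $\sigma<\alpha$, $s\le p+1$ and $e_i\le L$,
$$\mathsf X_j^{p+1}+\mathsf Y_j^s\le C\sup_i2^{-|i-j|\sigma s}e_i^{1+2/N}.$$
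So the finite number $Z=\sup_j e_j/w_j$ satisfies $Z\le C2^{j_0\sigma s}+C\eta^{2/N}Z$, with $C=C(L,\sigma)$. Choose $C\eta^{2/N}\le\frac12$. ∎

**Lemma 3.4.** *For each $L$ there is $\eta>0$ with the following property. Suppose that $\|u\|_{p+1}+\|v\|_s\le L$ and*
$$|u|\le L+L\,I_2|v|^q,\qquad|v|\le L+L\,I_2|u|^p\quad\text{in }\Omega .$$
*If $\int_{\mathbb B_\rho(x)}(|u|^{p+1}+|v|^s)\le\eta$ for all $x$, then $\|u\|_\infty+\|v\|_\infty\le C(L,\rho)$.*

*Proof.* Use the inward decomposition around any $x_0\in\Omega$. By (3.4) and Lemma 3.3 with $z=0$, we have $\|v\|_{L^s(\mathcal O_j)}\le C\rho_j^\theta$ for some $\theta>0$, uniformly in $x_0$.

If $q\theta>\alpha$, then $I_2|v|^q(x_0)\le C\sum_j\rho_j^{q\theta-\alpha}\le C$, so $u$ is bounded. Otherwise, (3.3) gives $\|u\|_{L^{p+1}(\mathcal O_j)}\le C\rho_j^{\theta'}$ for any $\theta'<q\theta$.

Repeat this step with $u$ and $v$ exchanged. Either one of the two functions is bounded, or $\theta$ can be replaced by any number below $pq\theta$. Since $pq>1$, one of them is bounded after finitely many steps. Then so is the other. ∎

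In particular, by Schauder theory, every solution in $L^{p+1}\times L^s$ lies in $C^2(\overline\Omega)^2$.

## 4. Compactness below two bubbles

**Proposition 4.1.** *Let $(u_n,v_n)$ be an almost solution of mass $M<2M_*$. Along a subsequence, it converges a.e. to a solution $(u,v)$, possibly zero, and one of the following holds.*

1. *The convergence is strong in $L^{p+1}\times L^s$.*
2. *$M=M(u)+M_*$, and there are $x_n\in\partial\Omega$ and $\lambda_n\to0$ such that*
$$\big(\lambda_n^\alpha(u_n-u),\ \lambda_n^\beta(v_n-v)\big)(x_n+\lambda_n\,\cdot)$$
*converges strongly in $L^{p+1}(\mathbb R^N)\times L^s(\mathbb R^N)$ to plus or minus a bubble restricted to a half-space.*

*Proof.* The operator $K$ is compact into $L^1$. So a subsequence converges a.e., and the limit is a solution. By Brezis–Lieb, $(u_n',v_n')=(u_n-u,v_n-v)$ is an almost solution of mass $M'=M-M(u)$. Its means tend to zero, and $(u_n')^p\to0$ in $L^1$. If $M'=0$, case 1 holds. Assume $M'>0$.

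*Step 1: extracting a profile.* Hedberg's inequality [He] states that
$$I_2|f|(x)\le C(\mathcal Mf(x))^{a/s}\Big(\sup_{\rho>0}\rho^{-\alpha}\int_{\mathbb B_\rho(x)}|f|\Big)^{1-a/s},$$
where $\mathcal M$ is the maximal operator. Since $\|K(u_n')^p\|_s^s\to M'$, there are $x_n\in\Omega$ and $\lambda_n>0$ with
$$\lambda_n^{-\alpha}\int_{\mathbb B_{\lambda_n}(x_n)}|u_n'|^p\ge c>0. \tag{4.1}$$
Necessarily $\lambda_n\to0$. Along a subsequence, either $\operatorname{dist}(x_n,\partial\Omega)/\lambda_n\to\infty$, or we may take $x_n\in\partial\Omega$ after enlarging $\lambda_n$ by a fixed factor. The domains $\Omega_n=(\Omega-x_n)/\lambda_n$ converge to a set $\Pi$, which is $\mathbb R^N$ or a half-space.

By (2.1), the gradients of $K(v_n')^q$ and $K(u_n')^p$ are bounded in the scale-invariant spaces $L^{p_1}$ and $L^{q_1}$. Hence the rescalings of $(u_n',v_n')$ converge a.e., along a subsequence, to a pair $(\tilde u,\tilde v)$ on $\Pi$. By (4.1) and uniform integrability, $\tilde u\ne0$.

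Passing to the limit in the weak formulation shows that $(\tilde u,\tilde v)$ solves the system in $\Pi$, with Neumann conditions if $\Pi$ is a half-space. In that case extend it by even reflection. A harmonic function in $L^{p+1}(\mathbb R^N)$ or $L^s(\mathbb R^N)$ vanishes, so $\tilde u=I_2\tilde v^q$ and $\tilde v=I_2\tilde u^p$.

*Step 2: identifying the profile.* Put
$$A_\pm=\frac1{2M_*}\int_{\mathbb R^N}\tilde u_\pm^{p+1},\qquad B_\pm=\frac1{2M_*}\int_{\mathbb R^N}\tilde v_\pm^{s}.$$
We have $\tilde u_\pm\le I_2\tilde v_\pm^q$ and $\tilde v_\pm\le I_2\tilde u_\pm^p$. By (2.4), $A_\pm\le B_\pm^{(p+1)/b}$ and $B_\pm\le A_\pm^{s/a}$. So each of $A_\pm$ is either $0$ or at least $1$.

On the other hand, $\int_\Pi|\tilde u|^{p+1}\le M'<2M_*$. Therefore $\Pi$ is a half-space and $\tilde u$ has one sign. Thus $\pm(\tilde u,\tilde v)$ is a bubble, and by evenness its mass in $\Pi$ is $M_*$.

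*Step 3: the remainder vanishes.* Let $W_n$ be the function on $\Omega$ whose rescaling is $\tilde u|_{\Omega_n}$. By the argument of Step 1, the rescaling of $KW_n^p$ converges a.e. to $\tilde v1_\Pi$. Lemma 3.2 gives
$$\limsup\|KW_n^p\|_s^s\le D_*^sM_*^{s/a}=M_*,$$
so this convergence is strong in $L^s$.

Put $h_n=(u_n')^p-W_n^p$ and $M''=M'-M_*<M_*$. By Brezis–Lieb in the rescaled variables, both $\|h_n\|_a^a$ and $\|Kh_n\|_s^s$ tend to $M''$. Lemma 3.2 gives $M''\le D_*^s(M'')^{s/a}$. Since $M''<M_*$, this forces $M''=0$. ∎

Step 3 applies to any sequence $W_n$ of bubbles concentrating at a boundary point. Bounded additive constants disappear under rescaling, so Fatou's lemma gives $\liminf D(W_n^p-\overline{W_n^p})\ge D_*$. Hence, for every critical pair,
$$D_{p,q}\ge D_* . \tag{4.2}$$

## 5. A path below the two-bubble level

**Proposition 5.1.** *Let $q\ge\frac3{N-2}$. For small $\varepsilon>0$ there is a continuous path $\gamma_\varepsilon:[-1,1]\to\Sigma$ with the following properties.*

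1. *$\min_\tau D(\gamma_\varepsilon(\tau))>2^{-2/N}D_*$.*
2. *As $\varepsilon\to0$, we have $D(\gamma_\varepsilon(\pm1))\ge D_*-o(1)$, $\omega(\gamma_\varepsilon(1))\to1$ and $\omega(\gamma_\varepsilon(-1))\to0$.*
3. *If $p<N$, then $D(\gamma_\varepsilon(1))>D_*$.*

*Proof.* **Step 1: orders of magnitude.** Fix a large radius $R$. Put
$$m=\frac12\int_{\mathbb B_1}U_\varepsilon^p,\qquad\mu=\frac12\int_{\mathbb B_1}V_\varepsilon^q,\qquad\ell=\varepsilon\int_1^{1/\varepsilon}\kappa(r)\,dr .$$
By the divergence theorem and (2.3), $m\asymp\varepsilon^\alpha$ and $m\mu\asymp\kappa(1/\varepsilon)$. Since $r^{N-2}\kappa(r)$ is nondecreasing, on $\mathbb B_R$ we have
$$U_\varepsilon+|x||\nabla U_\varepsilon|\le C\mu|x|^{2-N},\qquad V_\varepsilon+|x||\nabla V_\varepsilon|\le Cm|x|^{2-N}. \tag{5.1}$$
Let $e=U'V'+U^{p+1}+V^{s}$ and $e_\varepsilon=\varepsilon^{-N}e(\cdot/\varepsilon)$. By (2.3), $e\asymp U'V'\asymp r^{-N}\kappa(r)$ for $r\ge1$.

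The hypothesis on $q$ leaves three cases:

* $\kappa=O(r^{-1-\theta})$ for some $\theta>0$, and $\ell\asymp\varepsilon$;
* $\kappa=1/r$, and $\ell\asymp\varepsilon|\log\varepsilon|$;
* $N=q=3$, so that $\kappa=r^{-1}\log(1+r)$ and $\ell\asymp\varepsilon|\log\varepsilon|^2$.

In each case, for every $t>1$,
$$\int_{\mathbb B_R}|x|e_\varepsilon=O(\ell),\qquad m\mu+\int_{|x|>1}e_\varepsilon+\int_{\mathbb B_R}|x|^te_\varepsilon=o(\ell). \tag{5.2}$$

**Step 2: one bubble.** Choose distinct points $\xi_1,\xi_2\in\partial\Omega$ at which all principal curvatures are positive. Such points exist near a point of $\overline\Omega$ farthest from the origin. For $\xi\in\{\xi_1,\xi_2\}$,
$$|\Omega\cap\partial\mathbb B_\rho(\xi)|=\tfrac12|\partial\mathbb B_\rho|-h\rho^N+O(\rho^{N+1}),$$
where $h>0$ is a multiple of the mean curvature. So for radial $w$,
$$\int_\Omega w(|x-\xi|)\,dx=\frac12\int_{\mathbb B_1}w-h\int_0^1w\rho^Nd\rho+O\Big(\int_{\mathbb B_R}|x|^2|w|\Big). \tag{5.3}$$

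Center the bubble at $\xi$ and put
$$\mathsf A=\int_\Omega U_\varepsilon^{p+1},\quad\mathsf B=\int_\Omega V_\varepsilon^{s},\quad\mathsf Q=\int_\Omega V_\varepsilon^qKU_\varepsilon^p,\quad\mathsf E=\frac1k\Big(\frac{\mathsf A}a+\frac{\mathsf B}b\Big).$$
By (5.2) and (5.3), $\mathsf E=M_*+O(\ell)$. We claim that
$$\mathsf Q\ge D_*\mathsf E^k+c\ell\quad\text{for some }c>0. \tag{5.4}$$

Let $\sigma_U=-\partial_\nu U_\varepsilon$ and $\sigma_V=-\partial_\nu V_\varepsilon$. Applying (2.2) to $V_\varepsilon$ and then to $U_\varepsilon$ gives
$$\mathsf Q=\mathsf B+\int_{\partial\Omega}U_\varepsilon\sigma_V+\iint_{\partial\Omega\times\partial\Omega}G\,\sigma_U\sigma_V-\overline{V_\varepsilon}\int_\Omega V_\varepsilon^q-\overline{U_\varepsilon}\int_{\partial\Omega}\sigma_V .$$
On $\partial\Omega$ we have $|(x-\xi)\cdot\nu|\le C|x-\xi|^2$. So by (5.1), the $L^1(\partial\Omega)$ norms of $\sigma_U$ and $\sigma_V$ are $O(\mu)$ and $O(m)$. The last two terms above are thus $O(m\mu)$.

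By convexity near $\xi$, both densities are nonnegative there. Hence $\sigma_U\ge-C\mu$ and $\sigma_V\ge-Cm$ everywhere. Split the densities into positive and negative parts. Since $G\ge-C$ and $\sup_x\int_{\partial\Omega}|G(x,y)|\,dS_y<\infty$, the double integral is at least $-Cm\mu$.

Also, $\int_{\partial\Omega}U_\varepsilon\sigma_V=\mathsf A-\int_\Omega\nabla U_\varepsilon\cdot\nabla V_\varepsilon$. Therefore
$$\mathsf Q\ge k\mathsf E-\int_\Omega L_\varepsilon-o(\ell),\qquad L=U'V'-\frac{U^{p+1}}{p+1}-\frac{V^s}s,\qquad L_\varepsilon=\varepsilon^{-N}L(\cdot/\varepsilon). \tag{5.5}$$

By the radial equations, $H=2U'V'-L$ satisfies $H'=-2(N-1)U'V'/r$. Integrating by parts,
$$\int_0^Tr^NL\,dr=\frac4{N+1}\int_0^Tr^NU'V'\,dr-\frac{T^{N+1}H(T)}{N+1}.$$
Take $T=1/\varepsilon$. Since $T^NH(T)\le C\kappa(T)=o(\ell)$, we get $\int_0^1L_\varepsilon\rho^Nd\rho\ge c\ell$.

Moreover, $\frac12\int_{\mathbb R^N}L=(k-1)M_*$. So (5.2) and (5.3) give $\int_\Omega L_\varepsilon\le(k-1)M_*-c\ell$. Finally,
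$$D_*\mathsf E^k=k\mathsf E-(k-1)M_*+O(\ell^2).$$
Thus (5.5) implies (5.4).

**Step 3: two bubbles.** For $\tau\in[-1,1]$ put
$$\theta_1=1+\tau,\qquad\theta_2=1-\tau,\qquad\varepsilon_i=\varepsilon\max\{\theta_i,\tfrac12\}^{-p/N}.$$
Let $(U_i,V_i)$ be the bubble with center $\xi_i$ and scale $\varepsilon_i\asymp\varepsilon$. Let $\mathsf A_i,\mathsf B_i,\mathsf Q_i,\mathsf E_i$ be its quantities from Step 2. Define
$$f=\theta_1^{1/a}U_1^p-\theta_2^{1/a}U_2^p,\qquad g=\theta_1^{1/b}V_1^q-\theta_2^{1/b}V_2^q,\qquad\gamma_\varepsilon(\tau)=\frac{f-\bar f}{\|f-\bar f\|_a}.$$
All estimates below are uniform in $\tau$.

We have $|f|^a\le\sum_i\theta_iU_i^{p+1}$ and
$$|f-\bar f|^a\le|f|^a+C|\bar f||f|^{1/p}+C|\bar f|^a .$$
By (5.1), the middle term has integral $O(m\mu)$. The same reasoning applies to $g$. Hence
$$\|f-\bar f\|_a^a\le\sum_i\theta_i\mathsf A_i+C|\bar f|^a+o(\ell),\qquad\|g-\bar g\|_b^b\le\sum_i\theta_i\mathsf B_i+C|\bar g|^b+o(\ell).$$

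By (2.1), $|KU_1^p|\le CV_1$. Near $\xi_2$ we have $V_1\le Cm$, and away from $\xi_2$ we have $V_2^q\le C\mu$. So $\int_\Omega V_2^qV_1\le Cm\mu$, and likewise with the indices exchanged. Hence
$$\int_\Omega gKf\ge\sum_i\theta_i^k\mathsf Q_i-o(\ell).$$
In particular $f-\bar f\ne0$, so the path is well defined.

Hölder's inequality and the weighted arithmetic–geometric mean inequality give
$$D(\gamma_\varepsilon(\tau))\ge\frac{\int gKf}{\|f-\bar f\|_a\|g-\bar g\|_b}\ge\frac{\int gKf}{\big(\frac1{ka}\|f-\bar f\|_a^a+\frac1{kb}\|g-\bar g\|_b^b\big)^k}.$$
Put $\mathcal R=|\bar f|^a+|\bar g|^b$, which is $o(1)$, and
$$y=\frac{\theta_1\mathsf E_1}{\theta_1\mathsf E_1+\theta_2\mathsf E_2}=\frac{1+\tau}2+O(\ell).$$
Using (5.4) and then the uniform convexity of $y^k+(1-y)^k$, we obtain
$$\begin{aligned}D(\gamma_\varepsilon(\tau))&\ge D_*\big(y^k+(1-y)^k\big)+c\ell-C\mathcal R\\ &\ge2^{-2/N}D_*+c'(\tau^2+\ell)-C\mathcal R .\end{aligned} \tag{5.6}$$
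At $\tau=\pm1$ we have $y\in\{0,1\}$, and $f$ has one sign and mean $o(1)$. This proves assertion 2.

**Step 4: the cost of the constraints.** Assertion 1 follows from (5.6) once we show that $\mathcal R=o(\tau^2+\ell)$. This is clear for $|\tau|\ge\frac12$.

Let $|\tau|\le\frac12$. By (5.3) and scaling,
$$\int_\Omega U_i^p=\Big(\frac{\varepsilon_i}\varepsilon\Big)^\alpha m+O\Big(\int_{\mathbb B_R}|x|U_\varepsilon^p\Big),\qquad\int_\Omega V_i^q=\Big(\frac{\varepsilon_i}\varepsilon\Big)^\beta\mu+O\Big(\int_{\mathbb B_R}|x|V_\varepsilon^q\Big).$$
By Hölder's inequality and (5.2), the $a$-th power of the first error and the $b$-th power of the second are $o(\ell)$. The scales were chosen so that $\theta_i^{1/a}(\varepsilon_i/\varepsilon)^\alpha=1$. Hence the main terms of $\bar f$ cancel, and
$$\mathcal R\le C(|\tau|\mu)^b+o(\ell).$$

If $q<\frac N{N-2}$, then $\mu\asymp m^q$, and so $\mu^b\asymp m\mu=o(\ell)$.

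If $q\ge\frac N{N-2}$, then $b<2$ and $\mu\le C\varepsilon^\beta|\log\varepsilon|$. For any $\eta>0$, Young's inequality gives
$$(|\tau|\mu)^b\le\eta\tau^2+C_\eta\,\varepsilon^{2N/(q-1)}|\log\varepsilon|^C .$$
Here $2N/(q-1)\ge N(N-2)/2>1$, so the last term is $o(\ell)$. This proves assertion 1.

Finally, let $p<N$. Then $m^a\asymp\varepsilon^{N/p}=o(\ell)$. Since $q<N$, we also have $\mu^b=o(\ell)$ in both cases above. So $\mathcal R=o(\ell)$, and the first line of (5.6) gives assertion 3. ∎

**Proof of Theorem C(a).** On the hyperbola, $p<N$ implies $q>\frac3{N-2}$. So $D_{p,q}>D_*$ by Proposition 5.1. A maximizing PS sequence then has mass below $M_*$, and it has a convergent subsequence by Proposition 4.1. ∎

**Proof of Theorem A(a).** If $D_{p,q}$ is attained, a maximizer gives a solution, and its mass is at most $M_*$ by (4.2).

Suppose it is not attained. By Ekeland's principle, every maximizing sequence in $\Sigma$ is within $o(1)$ of a PS sequence. This PS sequence has mass at most $M_*$ and no convergent subsequence. So it falls under case 2 of Proposition 4.1, with $u=0$. Hence $D_{p,q}=D_*$, and $\omega$ tends to $0$ or $1$ along a subsequence. It follows that
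$$d_0:=\sup\{D(f):f\in\Sigma,\ \omega(f)=\tfrac12\}<D_* .$$

Fix $\varepsilon$ so small that $D(\gamma_\varepsilon(\pm1))>d_0$ and $\omega(\gamma_\varepsilon(-1))<\frac12<\omega(\gamma_\varepsilon(1))$. Let
$$d=\sup_\gamma\min_\tau D(\gamma(\tau)), \tag{5.7}$$
where $\gamma$ ranges over paths in $\Sigma$ with the same endpoints as $\gamma_\varepsilon$. Every such path meets $\{\omega=\frac12\}$. Together with Proposition 5.1, this gives
$$2^{-2/N}D_*<d\le d_0<\min_\pm D(\gamma_\varepsilon(\pm1)).$$

The mountain pass theorem gives a PS sequence at level $d$. Any such sequence has mass $M=d^{-N/2}\in(M_*,2M_*)$. In case 2 of Proposition 4.1, its limit would be a solution of mass $M-M_*\in(0,M_*)$. This contradicts (2.6), since $D_{p,q}=D_*$.

So the PS condition holds at level $d$, and there is a solution of mass $M$. ∎

## 6. Least energy solutions

A minimizing sequence of solutions could a priori collapse into one bubble. We exclude this by playing a Pohozaev identity against the constraint $\int u^p=0$.

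**Proposition 6.1.** *If $p>N$, no sequence of solutions of (1.1) satisfies case 2 of Proposition 4.1 with limit zero.*

*Proof.* Suppose such a sequence exists. Drop the index $n$, and call the centers $\xi\in\partial\Omega$ and the scales $\lambda$. Constants below do not depend on $n$. Put
$$z=|\bar u|^{p+1}+|\bar v|^s,\qquad q_0=\min\{q,1\}.$$
Then $z\to0$. Since $q_0>1/p$, we have $\alpha(1+q_0)>N/p$. So we can fix $\sigma<\alpha$ and $\vartheta$ with
$$N/p<\vartheta<\min\{1,\sigma(1+q_0)\}.$$

*Step 1: decay.* Use the outward decomposition around $\xi$ from scale $\lambda$. By (2.1) and (3.4),
$$e_j\le C(z+\mathsf X_j^{p+1}+\mathsf Y_j^s).$$
The rescaled sequence converges strongly, so $e_j$ is uniformly small for large $j$. Lemma 3.3 gives
$$e_j\le C(z+2^{-j\sigma s}). \tag{6.1}$$
Consequently,
$$\mathsf X_j\le C(z^{1/b}+2^{-j\sigma q_0}),\qquad \mathsf Y_j\le C(z^{1/a}+2^{-j\sigma}).$$
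Both $s$ and $q_0(p+1)$ are at least $1+q_0$. So Young's inequality shows that, for every $\eta>0$ and large $n$,
$$\mathsf X_j^{p+1}+\mathsf Y_j^s+\mathsf X_j\mathsf Y_j\le\eta z+C_\eta2^{-j\vartheta}.$$
Multiply by $2^j\lambda$ and sum over the nonempty $\mathcal O_j$, for which $2^j\lambda\le C$. By (3.4),
$$J:=\int_\Omega|x-\xi|\big(|u-\bar u|^{p+1}+|v-\bar v|^s+|\nabla u||\nabla v|\big)\le C\eta z+C_\eta\lambda^\vartheta. \tag{6.2}$$

*Step 2: the means are small.* Take a smooth vector field $Z$ on $\overline\Omega$, tangent to $\partial\Omega$, with $|\nabla Z-\mathrm{Id}|\le C|x-\xi|$. It is obtained by cutting off the radial field in a boundary chart centered at $\xi$.

Let $F(u,v)=\frac{|u|^{p+1}}{p+1}+\frac{|v|^s}s$. Testing the two equations with $Z\cdot\nabla v$ and $Z\cdot\nabla u$ gives
$$\int_\Omega\big(\nabla Z+\nabla Z^T-(\operatorname{div}Z)\mathrm{Id}\big)\nabla u\cdot\nabla v=-\int_\Omega F(u,v)\operatorname{div}Z .$$
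By criticality, $(N-2)\int\nabla u\cdot\nabla v=N\int F(u,v)$. Combining the two identities,
$$\Big|\int_\Omega(N-\operatorname{div}Z)F(u,v)\Big|\le CJ .$$
Since $\int\operatorname{div}Z=0$,
$$\int_\Omega(N-\operatorname{div}Z)F(\bar u,\bar v)=N|\Omega|F(\bar u,\bar v)\ge cz .$$
Moreover, for every $\eta'>0$,
$$|F(u,v)-F(\bar u,\bar v)|\le\eta'z+C_{\eta'}\big(|u-\bar u|^{p+1}+|v-\bar v|^s\big).$$
Fixing $\eta'$ small and using $|N-\operatorname{div}Z|\le C|x-\xi|$, we get $z\le CJ$. Now fix $\eta$ small in (6.2). This yields $z\le C\lambda^\vartheta$.

*Step 3: contradiction.* By (6.1), we now have $e_j\le C2^{-j\vartheta}$. Hölder's inequality gives
$$\lambda^{-\alpha}\int_{\mathcal O_j}|u|^p\le C2^{j\alpha}e_j^{1/a}\le C2^{j(N-p\vartheta)/(p+1)},$$
which is summable in $j$. Let $\tilde u$ be the limiting profile on the half-space $\Pi$. By dominated convergence,
$$0=\lambda^{-\alpha}\int_\Omega u^p\longrightarrow\int_\Pi\tilde u^p .$$
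The limit is nonzero because $\tilde u$ has one sign. This is a contradiction. ∎

**Proof of Theorem A(b).** If $D_{p,q}$ is attained, a maximizer gives a least energy solution by (2.6).

Otherwise $D_{p,q}=D_*$. Also $p>N$, by Theorem C(a) and the assumption $p\neq N$. By (2.6) and part (a), the infimum $M_0$ of the masses of nontrivial solutions lies in $[M_*,2M_*)$.

Apply Proposition 4.1 to a minimizing sequence of solutions. In case 2, the limit has mass $M_0-M_*<M_0$, so it is zero. Proposition 6.1 excludes this. Hence a subsequence converges strongly, and $M_0$ is attained. ∎

## 7. Crossing the critical hyperbola

**Proof of Theorem A(c).** Let $(p_n,q_n)\to(p,q)$. It suffices to find nontrivial solutions along a subsequence.

**Step 1: a stable compact set of critical points.** We choose a level $d$ and sets $\mathcal K\subset\mathcal U\subset\Sigma$.

Suppose first that $D_{p,q}$ is not attained. Let $d$ be the level (5.7), let $\mathcal K$ be the set of critical points at that level, and let $\mathcal U=\Sigma$.

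Suppose next that $d=D_{p,q}$ is attained. Let $\mathcal K$ be the set of maximizers. If $d>D_*$, it is compact by Proposition 4.1. If $d=D_*$, then $p>N$, and it is compact by Propositions 4.1 and 6.1. Put
$$\mathcal U=\{f\in\Sigma:\operatorname{dist}(f,\mathcal K)\le\tfrac12\}.$$
A sequence within $o(1)$ of $\mathcal U$ cannot converge weakly to zero. So if it is a PS sequence at level $d$, Proposition 4.1 makes it precompact. By Ekeland's principle, the supremum of $D$ on $\{\operatorname{dist}(f,\mathcal K)=\frac12\}$ is then less than $d$.

In both cases $\mathcal K$ is compact, and every PS sequence in $\mathcal U$ at level $d$ approaches $\mathcal K$.

Now let $F_n$ be $C^1$ functionals with $F_n\to D^s$ and $F_n'\to(D^s)'$ uniformly on $\Sigma$. For large $n$, apply the mountain pass theorem in the first case, and Ekeland's principle on $\mathcal U$ in the second. This gives a PS sequence $(f_{n,j})_j\subset\mathcal U$ for $F_n$, at a level that tends to $d^s$ as $n\to\infty$.

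After discarding finitely many $j$ for each $n$, every diagonal sequence $f_{n,j(n)}$ is a PS sequence for $D$ at level $d$. Therefore
$$\sup_j\operatorname{dist}(f_{n,j},\mathcal K)\to0\quad\text{as }n\to\infty. \tag{7.1}$$

**Step 2: truncation.** Choose $T_n\to\infty$ so slowly that $T_n^{p_n-p}\to1$ and $T_n^{q_n-q}\to1$. Set
$$\phi_n(t)=\begin{cases}t^{p_n},&|t|\le T_n,\\ T_n^{p_n-p}t^p,&|t|>T_n,\end{cases}$$
and define $\psi_n$ in the same way from $q_n$ and $q$. Then $|\phi_n(t)-t^p|\le o(1)(1+|t|^p)$. The corresponding bounds hold for $\phi_n^{-1}$ and $\psi_n$. On $X$ define
$$\mathcal A_n(f)=\int_\Omega\int_0^{f}\phi_n^{-1},\qquad\mathcal B_n(f)=\min_{c\in\mathbb R}\int_\Omega\int_0^{Kf+c}\psi_n .$$
These functionals are $C^1$. The minimizing constant $c_n(f)$ is the unique root of $\int\psi_n(Kf+c)=0$, and
$$\mathcal B_n'(f)\varphi=\int_\Omega\psi_n(Kf+c_n(f))K\varphi .$$

If $f_n$ is bounded, then along a subsequence $Kf_n\to w$ a.e. Both $c_n(f_n)$ and its unperturbed analogue then converge to the unique root of $\int(w+c)^q=0$. Also, $w\mapsto w^q$ is uniformly continuous from bounded subsets of $L^s$ to $L^b$. It follows that
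$$\mathcal A_n(f)\to\tfrac1a\|f\|_a^a,\qquad \mathcal B_n(f)\to\tfrac1s\min_c\|Kf+c\|_s^s,$$
together with their derivatives, uniformly on bounded sets.

Define $t_n(f)>0$ by $\mathcal A_n(t_n(f)f)=1/a$, and set $F_n(f)=s\mathcal B_n(t_n(f)f)$. With $h=t_n(f)f$, the implicit function theorem gives
$$F_n'(f)=s\,t_n(f)\big(\mathcal B_n'(h)-\Lambda\mathcal A_n'(h)\big),\qquad\Lambda=\frac{\mathcal B_n'(h)h}{\mathcal A_n'(h)h}.$$
Uniformly on $\Sigma$, we have $t_n\to1$ and $\Lambda-D(f)^s\to0$. Comparing with (2.5) shows that Step 1 applies to $F_n$.

**Step 3: passing to the limit.** Put
$$h_{n,j}=t_n(f_{n,j})f_{n,j},\qquad u_{n,j}=\phi_n^{-1}(h_{n,j}),\qquad v_{n,j}=Kh_{n,j}+c_n(h_{n,j}).$$
For fixed $n$, as $j\to\infty$,
$$\Lambda_{n,j}(u_{n,j}-\bar u_{n,j})-K\psi_n(v_{n,j})\to0\quad\text{in }L^{p+1}.$$
By compactness of $K$ into $L^1$, a subsequence converges a.e. to a solution $(u_n,v_n)$ of
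$$-\Lambda_n\Delta u_n=\psi_n(v_n),\qquad-\Delta v_n=\phi_n(u_n),\qquad\partial_\nu u_n=\partial_\nu v_n=0 .$$
Here $\Lambda_n\to d^s>0$.

The function $\phi_n(u_n)$ is the weak limit of $h_{n,j}$. By (7.1) and compactness of $\mathcal K$, its distance to $\mathcal K$ tends to zero. So along a subsequence, $(u_n,v_n)$ converges strongly in $L^{p+1}\times L^s$ to a nonzero pair.

Lemma 3.4 therefore applies with $L$ and $\rho$ independent of $n$, and $(u_n,v_n)$ is uniformly bounded. Since $T_n\to\infty$, the truncation is inactive for large $n$. Choose $\zeta>0$ with $\zeta^{1-p_nq_n}=\Lambda_n$. Then $(\zeta u_n,\zeta^{p_n}v_n)$ is a nontrivial classical solution of (1.1) with exponents $(p_n,q_n)$. ∎

## 8. Failure of maximization: proof of Theorem C(b)

### 8.1. The ends of the hyperbola

Let $\delta=q(N-2)-2$, so that $(N-2)s=N+\delta$ and $\delta\downarrow0$ as $p\to\infty$. Assume $\delta\le\frac14$. Constants in this subsection depend only on $\Omega$.

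Let $f\in X\setminus\{0\}$ and $m=\|f_+\|_1=\|f_-\|_1>0$. In Lemma 3.1 we have $P_\pm(t)\le c'mt^{2/N-1}$ for a dimensional constant $c'$, with equality for $t\ge|\Omega|$. Hence
$$\int_{|\Omega|}^\infty P_\pm^s\,dt\ge\frac{c\,m^s}\delta .$$
On $(0,|\Omega|)$, (3.2) gives $w_\pm^*\le P_\pm+Cmt^{5/(2N)-1}$. Therefore
$$(w_\pm^*)^s\le P_\pm^s+Cm^st^{-1+(1/2-\delta)/N}.$$
Integrating over $(0,|\Omega|)$,
$$\|w_\pm\|_s^s\le D_*^s\|f_\pm\|_a^s+(C-c/\delta)m^s .$$
For small $\delta$ the last term is negative, and so
$$D(f)^s<D_*^s\big(\omega(f)^{s/a}+(1-\omega(f))^{s/a}\big)\le D_*^s . \tag{8.1}$$
With (4.2), this shows that $D_{p,q}=D_*$ is not attained.

**Remark 8.1.** Inequality (8.1) gives $D<2^{-2/N}D_*$ on $\{\omega=\frac12\}$. So in every domain, the conclusion of Proposition 5.1 fails near the ends of the hyperbola.

### 8.2. The three-dimensional ball

By scaling, let $\Omega$ be the unit ball, and let $p=q=5$. We show that every nontrivial solution has $M(u)>M_*$.

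The relative isoperimetric regions of the ball are cut off by spheres or planes orthogonal to $\partial\Omega$ [BS]. Parametrize them by $\tau\in\mathbb R$, where the cutting surface has principal curvatures $\sinh\tau$. Its area is
$$\mathcal I=2\pi/W,\qquad W=\cosh\tau\,(1+\cosh\tau).$$
The enclosed volume $\mathcal V$ decreases from $|\Omega|$ to $0$, and $\mathcal V(-\tau)=|\Omega|-\mathcal V(\tau)$. The first variation formula $d\mathcal I=2\sinh\tau\,d\mathcal V$ gives
$$-d\mathcal V=2\pi W^{-2}dT,\qquad T=\sinh\tau+\tau/2 .$$

Let $u$ be a nontrivial solution, and put $M_\pm=\int|u_\pm|^6=\int|\nabla u_\pm|^2>0$. Let $T=h$ correspond to the volume $|\{u>0\}|$. Replacing $u$ by $-u$ if necessary, we may assume $h\ge0$.

The function $\varphi(T)=u_+^*(\mathcal V)$ vanishes for $T\le h$. The Pólya–Szegő inequality with profile $\mathcal I$ gives
$$2\pi\int_h^\infty|\varphi'|^2dT\le M_+ .$$
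Put $\chi(h)=\sup_{T>h}(T-h)/\sqrt W$. Then
$$M_+=2\pi\int_h^\infty\frac{\varphi^6}{W^2}dT\le\chi(h)^4\,2\pi\int_h^\infty\frac{\varphi^6}{(T-h)^4}dT .$$
Apply the half-space Sobolev inequality $\int|w|^6\le M_*^{-2}(\int|\nabla w|^2)^3$ to $w(x)=\varphi(h+1/|x|)$. It gives $M_+\le\chi(h)^4M_*^{-2}M_+^3$. The same argument applies to $u_-$, with $-h$ in place of $h$. Hence
$$M(u)\ge M_*\big(\chi(h)^{-2}+\chi(-h)^{-2}\big). \tag{8.2}$$

Put $y=e^{-1-2h}$ and $A=1+e^{-1}$. Since $\sqrt W\ge\max\{\sinh\tau,\ e^\tau/2,\ \sqrt2\}$,
$$\chi(h)\le1+\sup_\tau(\tau-2h)_+e^{-\tau}=1+y,\qquad\chi(-h)\le\chi(0)+\frac h{\sqrt2}\le A+\frac h{\sqrt2}.$$
So the right side of (8.2) exceeds $M_*$ provided that
$$\Theta(h):=\big(1-(1+y)^{-2}\big)\big(A+h/\sqrt2\big)^2<1 .$$
We have $\Theta(0)=A^2-1<1$, and
$$(\log\Theta)'=-\frac4{(1+y)(2+y)}+\frac{\sqrt2}{A+h/\sqrt2}\le\frac1A\Big(\sqrt2-\frac4{1+A}\Big)<0 .$$
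Thus $M(u)>M_*$.

By (4.2), a maximizer of $D$ would give a solution of mass at most $M_*$. So $D_{5,5}$ is not attained. As in the proof of Theorem A(a), it follows that $D_{5,5}=D_*$.

To prove (1.2), let $u\in H^1(\Omega)$ be nonconstant. Let $c$ minimize $\|u-c\|_6$, so that $f=(u-c)^5\in X$. Then
$$\|f\|_{6/5}\|u-c\|_6=\int_\Omega\nabla Kf\cdot\nabla u\le\Big(\int_\Omega fKf\Big)^{1/2}\|\nabla u\|_2<D_*^{1/2}\|f\|_{6/5}\|\nabla u\|_2 .$$
Here $U=3^{1/4}(1+|x|^2)^{-1/2}$, so $M_*=3\sqrt3\pi^2/8$ and $D_*^{-1}=\frac34\pi^{4/3}$. This gives (1.2). Bubbles concentrating at a boundary point show that the constant is sharp.

### 8.3. Blow-up of subcritical solutions

In both cases (i) and (ii), (2.6) shows that every nontrivial critical solution has mass greater than $M_*$.

Let $(u_n,v_n)$ be least energy solutions for subcritical $(p_n,q_n)\to(p,q)$. By the dual characterization in [ST1, SST], their masses are
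$$D_{p_n,q_n}^{-(p_n+1)(q_n+1)/(p_nq_n-1)},$$
and the exponent tends to $-N/2$. Testing with bounded $f$ gives $\liminf D_{p_n,q_n}\ge D_{p,q}=D_*$. Hence
$$\limsup M(u_n)\le M_* . \tag{8.3}$$

Since $u_n$ and $v_n$ change sign, (2.1) gives
$$\|u_n\|_\infty\le C\|v_n\|_\infty^{q_n},\qquad\|v_n\|_\infty\le C\|u_n\|_\infty^{p_n}.$$
As $pq>1$, both norms are bounded away from zero. If one of them were bounded along a subsequence, both would be. A further subsequence would then converge uniformly to a nontrivial critical solution of mass at most $M_*$, which is impossible. So both norms tend to infinity.

In the ball, Theorem A(b) shows that the least mass at $p=5$ is attained, so it exceeds $M_*$. Together with (8.3), this proves that the least energy level is discontinuous at $p=5$. ∎
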